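\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\NN}{\mathcal N}

\begin{document}

\begin{center}
{\bf \Large Asymptotic laws for the size and range of\\ spin avalanches in growing networks}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Antiferromagnetic spins on a growing network respond to a local damage with a connected avalanche. Simulations suggested that in scale-free networks the avalanche spectrum has an exponent $\gamma<3$ which depends on the growing parameter $M$, and that the range scales as $N^{1/3}$ in both scale-free and exponential networks. Here the damage spreading experiment is treated rigorously. In scale-free networks the number of avalanches of size at least $x$ is of order $N/x^2$, so $\gamma=3$, and the largest size is of order $N^{1/2}$. This is proved over the whole field sweep for trees, and outside a bounded window of fields for every $M$. The largest range over the whole sweep is $(1+o(1))\log N/\log\log N$ in scale-free networks for every $M$. In exponential networks with $M\ge2$ it is of order $\log N$, so the two families obey different laws.
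\end{abstract}

\section{Introduction}

Collective laws of complex systems are often read from simulations of small samples. For growing networks \cite{ba,dgm} this is delicate, because degrees grow as a power of the number of nodes $N$ while distances grow at most logarithmically. Ising spins with antiferromagnetic coupling add frustration and a dependence on history. In particular, the relaxation depends on the order of updates, a difficulty which is absent from the ferromagnetic avalanches solved on the Bethe lattice \cite{ssd}.

Field-driven reversal in such networks was simulated in \cite{tmk,mal}, where all spins flipped at one field were counted together. Tomkowicz and Ku{\l}akowski \cite{tk} isolated connected avalanches by comparing two runs which differ by one blocked spin. For $N=2000$ they found an exponential spectrum in exponential networks. In scale-free networks they found $N_L(s)\propto s^{-\gamma}$, with $\gamma=2.71$, $2.14$ and $1.86$ for $M=1$, $2$ and $5$. For $N\le300$ and $M\ge4$ they fitted the range by $Z/N^\beta=f(s/N^\alpha)$, with $\alpha=0.5$ and $\beta=0.33$ in both families. We know of no analytical treatment of this experiment.

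We have two aims. The first is the spectrum of scale-free networks. We prove that $\gamma=3$ and that the cutoff is $N^{1/2}$, at all fields for trees and at all but a bounded number of field steps for any $M$. This does not follow from the degree distribution alone: in models of preferential attachment type even subcritical percolation clusters can be much larger than the largest degree \cite{ms}. The second aim is the range. Known bounds on the diameter \cite{br,pit} already exclude $\beta>0$ for large $N$. We determine the law which replaces it, with the exact constant in the scale-free case.

We use the representation and the path counting of Bollob\'as and Riordan \cite{br}, and tree-graph bounds in the manner of Aizenman and Newman \cite{an}. The soft nodes defined below play the role of the vulnerable nodes of Watts \cite{watts}. Section 2 contains the results and their proofs. Section 3 compares them with the simulations and lists what remains open.

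\section{Calculations and results}

\paragraph{The scheme.}
Nodes $1,\dots,N$ are numbered from the oldest. Each new node owns $M$ links, which lead to its parents. In the exponential network these are independent uniform choices among the older nodes.

For the scale-free network we take the standard version \cite{br} of the Barab\'asi--Albert model, in the following form (see also \cite{fp}). Let $r_0=0$, and let $r_i^2$ be the sum of the first $i$ terms of a sequence of independent exponential variables of mean one. Node $j$ owns the links $i=M(j-1)+1,\dots,Mj$ and the interval $(r_{M(j-1)},r_{Mj}]$, of length $a_j$. Given $r$, each link $i$ independently picks a uniform point of $(0,r_i)$ and ends at the owner of that point. Loops are erased, and repeated links count with multiplicity. For $M=1$ the network is a forest. We write $k_j$ for the degree and $D_j$ for the number of links from children, so $D_j\le k_j\le D_j+M$.

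Let $L_j$ be the sum of the spins adjacent to $j$. An update sets $S_j={\rm sign}(h-L_j)$. Initially all spins are up, and $h$ decreases by unit steps from $k_{max}+\frac12$ to $-k_{max}-\frac12$. After each step the network is swept until it is stable, which must happen because flips lower the energy. A sweep updates every node once. As in \cite{tk}, the order can be (A) oldest first, (B) newest first, (C) a fresh uniform permutation, or (D) one selected sequence.

Each step $h+1\to h$ is repeated for each node $v$, with the same sweeps, but with $S_v$ reversed beforehand and blocked. The size $s$ is the number of spins which end differently in the two runs. The range $Z$ is their largest distance from $v$. Let $\NN_h(x)$ be the number of $v$ with $s\ge x$ at the field $h$, and let
\[
\NN(x)=\sum_h\NN_h(x)=\sum_{s\ge x}N_L(s).
\]
The maxima over $h$ and $v$ are $s_{max}$ and $Z_{max}$.

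Throughout, $M$ is fixed and $N\to\infty$. ``Whp'' means with probability tending to one. We write $X\asymp Y$ if for each $\eta>0$ there is a constant $C_\eta$ such that $1/C_\eta\le X/Y\le C_\eta$ with probability at least $1-\eta$ for large $N$.

\begin{theorem}[spectrum]
Consider the scale-free network, and let $x=x(N)$ satisfy $2\le x=o(\sqrt N)$. The relations
\begin{equation}\label{main}
\NN(x)\asymp N/x^2,\qquad s_{max}\asymp\sqrt N
\end{equation}
hold in the following cases.
\begin{itemize}
\item[(a)] For every $M$ and every order of updates, if we record the steps with $|h|\ge K_0$. The constant $K_0$ depends only on $M$.
\item[(b)] For $M=1$ and the orders A, B and C, if we record all steps. For any other order it suffices to omit the single step $h=-3/2$.
\end{itemize}
\end{theorem}

\paragraph{Small patterns.}
All lower bounds rest on one lemma, valid in both families. Call a node \emph{young} if $j>N/2$, and \emph{old} otherwise. In the scale-free case put $G_j=r_{Mj}^2-r_{M(j-1)}^2$. These are independent Gamma variables of shape $M$.

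A \emph{pattern} is a tree with $n\le\log^2N$ nodes and bounded degrees, oriented from children to parents, with at most $M$ parents per node. Fix some disjoint intervals of young labels. Assign each node $f$ of the pattern to one of them, of length $\lambda_fN\ge N/\log^3N$, so that children lie in later intervals than their parents. A \emph{copy} is a component of the network restricted to young nodes which is isomorphic to the pattern, respects this assignment and had no loops. In the scale-free case we also require $1\le G_j\le2$ on the copy. All remaining links owned by a copy end at old nodes.

\begin{lemma}\label{plant}
There is $c>0$ such that whp the number of copies is at least $Nc^n\prod_f\lambda_f$, provided this quantity exceeds a fixed positive power of $N$.
\end{lemma}

\begin{proof}
In the scale-free case condition on $r$. Whp a fixed fraction of each interval has $1\le G_j\le2$. A link of a younger node ends at a given such node with probability between $c/N$ and $C/N$. A link ends at an old node with probability at least $1/3$. The same bounds hold in the exponential case.

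For a given placement, the links of the pattern are present with probability at least $(c/N)^{n-1}$. Its other links go to old nodes with probability at least $3^{-Mn}$. All further links avoid it with probability at least $e^{-Cn}$. The pattern has at most $C^n$ automorphisms, so the number $X$ of copies has $\E X\ge2Nc^n\prod\lambda_f$.

Resampling one link destroys only copies which contain its owner or its new end. Copies are disjoint, so at most two are destroyed. The Efron--Stein inequality \cite{blm} gives ${\rm Var}X\le Cn\,\E X$, and Chebyshev's inequality finishes the proof.
\end{proof}

\paragraph{Weights.}
Until the end of the proof of Theorem 1 the network is scale-free. Fix $\eta>0$. We shall discard a few events of total probability at most $\eta+o(1)$. A star on $\E$ or $\Pr$ denotes restriction to the remaining event. Constants depend on $\eta$ only when so marked.

Put $u_j=\sqrt{N/j}$, $y_j=(1+G_j)u_j$, $J=N^{0.01}$ and $\epsilon=N^{-1/300}$. Call $j$ \emph{early} if $j\le J$. The \emph{weight} is $w_j=2\sqrt{MN}\,a_j$ for early nodes and $w_j=G_ju_j$ for the others. By standard bounds on sums of exponential variables we may assume that
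\begin{itemize}
\item $c_\eta\sqrt i\le r_i\le C_\eta\sqrt i$ for all $i$, and $r_i=(1+O(\epsilon))\sqrt i$ for $i\ge J/2$;
\item $G_j\le2\log N$ for all $j$, and $G_j\ge N^{-0.02}$ for early $j$.
\end{itemize}
Since $a_j=G_j/(r_{Mj}+r_{M(j-1)})$, we have $w_j\le C_\eta y_j$, and early nodes have $w_j\ge N^{0.47}$. Moreover
\begin{equation}\label{env}
a_j=\frac{(1+O(\epsilon))w_j}{2\sqrt{MN}},\qquad
\sum_{i>Mj}\frac{a_j}{r_i}=w_j\Big(1-\frac1{u_j}+O(\epsilon)\Big),
\end{equation}
and for every set $I$ of links
\begin{equation}\label{set}
\sum_{i\in I}1/r_i\le C\sqrt{|I|}+N^{0.01}.
\end{equation}
A node $j'>J$ has the parent $j$ with conditional probability at most $Cw_ju_{j'}/N$.

For $0\le b\le M$ and any function $g\ge0$,
\begin{equation}\label{dens}
\frac1N\sum_{j>J}\E\big[u_j^b\,g(w_j)\big]\le C\int_0^\infty(1+w)^{b-3}g(w)\,dw .
\end{equation}
Indeed, with $z=1/u_j$ the density of $w_j$, multiplied by $u_j^b$, is proportional to $z^{M-b}w^{M-1}e^{-wz}$. This is bounded for $w\le1$. For $w>1$ it is at most $Cw^{b-1}e^{-wz/2}$, and the average of $e^{-wz/2}$ over $j$ is at most $C/w^2$.

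Also $\E\#\{v:y_v>t\}\le N\,\E(1+G_1)^2/t^2$. By integration, for $t\ge2$,
\begin{equation}\label{root}
\sum_v\E y_v\le CN,\quad
\sum_v\E[y_v^2;y_v\le t]\le CN\log t,\quad
\sum_v\E[y_v^3;y_v\le t]\le CNt.
\end{equation}

We need to bound simultaneous deviations at many nodes. Let $X_j$ be the sum of $f_j(i)$ over the links $i>Mj$ which end at $j$. Here $|f_j(i)|\le3$, and $f_j(i)$ depends only on links of nodes younger than the owner of $i$. Put $\bar X_j=\sum_{i>Mj}f_j(i)a_j/r_i$.

\begin{lemma}\label{dev}
Prescribe the ends of a set $T$ of $O(\log^2N)$ links, with at most four ending at any node. Let $p(T)$ be the probability of this event given $r$. For any set $A$ of nodes and any numbers $W_j\ge w_j$ and $2\epsilon\le\delta_j\le1$,
\[
\Pr\big(T\text{ occurs},\ |X_j-\bar X_j|\ge\delta_jW_j\text{ for all }j\in A\ \big|\ r\big)
\le p(T)\prod_{j\in A}Ce^{-c\delta_j^2W_j}.
\]
\end{lemma}

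\begin{proof}
Omit the links of $T$ from the sums. This changes $X_j$ by at most 12 and, by (\ref{set}), $\bar X_j$ by at most $\epsilon W_j$. Fix the signs of the deviations and put $\theta_j=\pm\delta_j/100$ accordingly. Reveal the links from the newest to the oldest. A link $i\notin T$ multiplies $\exp\sum_j\theta_jX_j$ by a factor of conditional mean
\[
1+\sum_j\frac{a_j}{r_i}\big(e^{\theta_jf_j(i)}-1\big)
\le\exp\sum_j\frac{a_j}{r_i}\big(\theta_jf_j(i)+9\theta_j^2\big).
\]
By (\ref{env}), the mean of ${\bf 1}_T\exp\sum_j[\theta_j(X_j-\bar X_j)-18\theta_j^2W_j]$ is therefore at most $p(T)$. Apply Markov's inequality and sum over the signs.
\end{proof}

\paragraph{Counting trees.}
At each step we shall define \emph{soft} nodes so that every damaged node is joined to $v$ by a path of soft nodes. Thus $s\le1+Y_v$, where $Y_v$ counts the nodes other than $v$ which are so joined. We shall also check that whp no early node is soft, and discard the exception.

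Consider trees $T$ rooted at $v$, with $n=O(\log^2N)$ other nodes and at most three leaves apart from the root. Lemma \ref{dev} will give bounds
\begin{equation}\label{prod}
{\Pr}^*(T\text{ occurs and its nodes other than $v$ are soft}\mid r)\le p(T)\prod_{j\in T\setminus v}q_j ,
\end{equation}
where for $j>J$ the factor $q_j$ depends on $r$ only through $G_j$. Fix the oriented shape of $T$, and let $\rho\le3$ be the degree of its root. Each link contributes at most $Cw_ju_{j'}/N$, and the $G_j$ are independent. Given $G_v$, the expected number of soft trees of this shape is therefore at most
\begin{equation}\label{count}
C_\eta C^ny_v^\rho\prod\Phi_{a,b},\qquad
\Phi_{a,b}=\frac1N\sum_{j>J}\E\big[w_j^au_j^bq_j\big].
\end{equation}
The product runs over the nodes other than the root, a node having $a$ children and $b\le M$ parents in $T$. Its degree in $T$ is $m=a+b\le4$.

Any three nodes counted by $Y_v$ lie in a soft tree with at most three leaves. Hence $Y_v^3$ is at most the sum of $n^3$ over such trees. There are $O(n^52^n)$ oriented shapes. In each application (\ref{count}) will also show that whp no soft path has $\log^2N$ nodes, which justifies the restriction on $n$.

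\paragraph{High fields.}
Let $K=|h|\ge K_0$, where the half-integer $K_0$ is large. Call $j$ \emph{light} if $k_j<K-1$. Unless it is blocked, a light spin equals ${\rm sign}(h)$ before and during the step. Let $b_j$ count the links between $j$ and nodes which are not light. At most $M$ links join $j$ to $v$, so ${\rm sign}(h)L_j\ge k_j-2b_j-2M$ in both runs. If this bound exceeds $K+1$, the spin equals $-{\rm sign}(h)$ before and during the step. We therefore call $j$ soft if
\[
K-1\le k_j\le K+1+2M+2b_j .
\]
Apart from $v$, only soft spins can ever differ between the runs. A spin can begin to differ only after a neighbour does, so the required paths exist for any order of updates.

First let $K\le N^{0.45}$, and put $\kappa=1/200$, so that $K^{-\kappa}\gg\epsilon$. Let $B_j$ count the links to $j$ from children $j'$ with $D_{j'}\ge K-1-M$. A soft node has
\[
D_j\ge K-C,\qquad D_j-2B_j\le K+C .
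\]
Such children own at most $CN/K$ links in the whole network, so (\ref{set}) gives $\bar B_j\le Cw_jK^{-1/2}$. The value of $\bar D_j$ is given by (\ref{env}).

Put $q_j=1$ if $|w_j-K|\le K^{1-\kappa}$, or if $w_j>K$ and $u_j<\sqrt{w_j}$. For any other soft node there are two cases. If $w_j<K$, then $D_j-\bar D_j\ge cK^{1-\kappa}$. If $w_j>K$, then $D_j-2B_j$ lies at least $cK^{-\kappa}w_j$ below $\bar D_j-2\bar B_j$. For these nodes Lemma \ref{dev} gives (\ref{prod}) with
\begin{equation}\label{qhigh}
q_j=C\exp\big(-c\max(w_j,K)^{0.99}\big).
\end{equation}
In particular, whp no early node is soft at any of these fields.

By (\ref{dens}), the window $|w_j-K|\le K^{1-\kappa}$ contributes at most $CK^{m-2-\kappa}$ to $\Phi_{a,b}$. The nodes with $w_j>K$ and $u_j<\sqrt{w_j}$ contribute at most $\E[G_1^8;G_1>\sqrt K]$. This term and the contribution of (\ref{qhigh}) decay faster than any power of $K$. Hence
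\[
\Phi_{a,b}\le CK^{m-2-\kappa}.
\]
The numbers $m-2$ add up to $-\rho$. So (\ref{count}) is at most
\begin{equation}\label{high}
C_\eta\,(y_v/K)^\rho\,(CK^{-\kappa})^n ,
\end{equation}
with $C$ independent of $K_0$. Choose $K_0$ so that $CK_0^{-\kappa}\le1/4$. Long soft paths are then absent whp, and summation over shapes gives
\[
\E^*[Y_v^3\mid G_v]\le C_\eta K^{-\kappa}\big(y_v/K+(y_v/K)^3\big).
\]
Count all roots with $y_v>xK$, and apply Markov's inequality and (\ref{root}) to the others. We obtain
\[
\E^*\NN_h(x)\le C_\eta N\big(x^{-2}K^{-2}+x^{-3}K^{-1-\kappa}\big)\qquad(x\ge2).
\]
The sum over $h$ is at most $C_\eta N/x^2$.

Now let $K>N^{0.45}$. By Lemma \ref{dev}, whp $k_j\le u_j\log^2N$ for all $j$. Then all nodes which are not light lie among the first $R=N^{0.11}$. They have $b_j\le MR$, so each is soft at $O(R)$ steps. An avalanche with $s\ge2$ starts next to a soft node. There are thus at most $CR^2k_{max}\le N^{0.73}$ such avalanches, each with $s\le R+1$. Their contribution to $\NN(x)$ is $o(N/x^2)$, and it is zero for $x>R+1$.

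This proves the upper bound on $\NN(x)$ in Theorem 1(a). Taking $x$ to be a large multiple of $\sqrt N$ gives the upper bound on $s_{max}$.

\paragraph{The lower bound.}
One step suffices, namely $h=K_0$. A \emph{padding parent} is a node with exactly one child and only old parents. A \emph{padding child} is a childless node whose other parents are old. Their degrees are $M+1$ and $M$, so both are light.

Take as the pattern a node of degree $h+\frac12$ with $M-1$ padding parents, one link to an old node, and padding children. We call this node a \emph{sensor}. By Lemma \ref{plant}, whp there are at least $cN$ sensors. Condition on which links of young nodes end at old nodes, and on the ends of all other links. The old parents of the sensors are then independent, and equal $v$ with probability proportional to $a_v$. So the number of sensors attached to an old node $v$ is binomial, with mean at least $cw_v$.

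If $v$ is neither light nor soft, it is down in the free run and blocked up in the other. Each of its sensors then has $L=h-\frac32$ in the first run and $L=h+\frac12$ in the second. All of them are damaged.

Consider the nodes with $1\le G_v\le2$ and $\lambda x\le u_v\le2\lambda x$, where $\lambda$ is a large constant. Whp there are at least $cN/(\lambda x)^2$ of them. By (\ref{qhigh}) and the binomial tail bound, the probability that such a node is light, is soft, or has fewer than $x$ sensors tends to zero as $\lambda\to\infty$. By Markov's inequality, for large $\lambda$ at least half of them give $s\ge x$, with probability at least $1-\eta$. The same argument for $v=1$, where $w_1\ge c_\eta\sqrt N$, gives $s_{max}\ge c_\eta\sqrt N$. This completes part (a) and the lower bounds in part (b).

\paragraph{Trees at low fields.}
Let $M=1$ and $|h|<K_0$. In a forest the damage reaches $j$ through a single neighbour. The other branches at $j$ evolve identically in the two runs until $j$ itself differs. We may therefore call $j$ soft if, in the free run, $|L_j-h|<2$ at some update of $j$ during the step. Put $H=h+\frac12$, so that an updated spin is down exactly when $L_j\ge H$.

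The local field of a hub is controlled by three types of children:
\begin{itemize}
\item a \emph{leaf} has no children;
\item a \emph{twig} has one child, which has one child, which is a leaf;
\item a \emph{fork} has exactly four children, all twigs.
\end{itemize}
Let $j$ have $\nu_0$, $\nu_1$ and $\nu_2$ children of these types. For a small constant $\delta>0$, call $j$ \emph{balanced} if
\[
2\nu_0+\min(\nu_1,\nu_2)\ge(1+\delta)k_j,\qquad \delta k_j\ge K_0+10 .
\]

\begin{lemma}\label{bal}
At fields $|h|<K_0$, a balanced node has $|L_j-h|>2$ at all its updates in the free run, except possibly its first update at $H=-1$. In the orders A and B there is no exception.
\end{lemma}

\begin{proof}
If all leaves and twigs of $j$ are up, then $L_j\ge\delta k_j$. If all its leaves are down, together with all twigs or all forks, then $L_j\le-\delta k_j$.

For $H\ge3$ all nodes of degree at most two are up. Hence $j$ is down at the end of the step $H=3$. So is every fork, because it has $L\ge3$ while its children are up.

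Next, a twig stays up during the steps $H=2,1,0,-1$ as long as its parent stays down. Indeed, at $H=2$ the twig has $L\le0$ and its grandchild is up, so its child has $L=2$ and goes down. That child keeps $L=2$ for $H\ge0$ and has $L\ge0$ at $H=-1$, so it stays down. The twig then has $L=-2$ and stays up. Also, a leaf with a down parent stays up for $H\ge0$.

By induction over the updates, $j$ stays down with $L_j\ge\delta k_j$ through $H=0$. Likewise every fork stays down through $H=-1$, whatever its parent does.

At $H=-1$ each leaf goes down at its first update and never returns. From the end of the first sweep we thus have $L_j\le-\delta k_j$, and $j$ ends the step up. Its twigs then have $L\ge0$, so they end the step down. They remain down for $H\le-2$, because their degree is two. Hence $L_j\le-\delta k_j$ at all later steps.

Finally, the first update of $j$ at $H=-1$ precedes those of all its children in order A, and follows them in order B. The two bounds on $L_j$ cover these cases.
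\end{proof}

Nodes of large weight are almost always balanced. To see this, note that given $r$ a node $j$ of order $N$ is a leaf with probability $(1+o(1))\exp(-G_j(u_j-1))$. The mean of this exponential over $G_j$ is $\sqrt{j/N}$. The $G_j$ are independent, and changing one link changes the leaf status of at most two nodes. By the law of large numbers, the Efron--Stein inequality and (\ref{set}), whp
\[
\sum_{j\text{ leaf}}1/r_j=(1+o(1))\sqrt N,\qquad \sum_j1/r_j=(2+o(1))\sqrt N .
\]
By Lemma \ref{plant}, whp the corresponding sums over twigs and over forks exceed $p\sqrt N$, for a constant $p\in(0,1)$. We discard the exceptions.

Take $\delta=p/4$ and a small constant $\zeta>0$. For $j\le\zeta N$, the statistics $X_j=2\nu_0+\nu_t-(1+\delta)D_j$, $t=1,2$, have $\bar X_j\ge cw_j$. Also $\bar D_j\ge w_j/2$. If $w_j$ exceeds a large constant, then $j$ is balanced and has $k_j\ge w_j/4$, unless one of these three statistics deviates by $cw_j$. In Lemma \ref{dev} such a deviation costs a factor $Ce^{-cw_j}$.

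It remains to treat the exceptional update in order C.

\begin{lemma}\label{rand}
Use order C at $H=-1$, and condition on the network and on the earlier steps. For a tree $T$ as in (\ref{prod}), the probability that given balanced nodes of $T$ are all soft is at most $\prod_jC/k_j$.
\end{lemma}

\begin{proof}
Generate the first sweep by independent uniform times $U_j\in[0,1]$. For a balanced node $j$, hold $j$ down, and let $\tilde L(t)$ be the sum at time $t$ of the spins of its neighbours outside $T$. Up to the time $U_j$ this agrees with the true evolution. The function $\tilde L$ depends only on the times in the branches behind these neighbours. Those branches avoid $T$, and they are disjoint for different $j$.

The node $j$ can be soft only if $U_j$ lies in $A=\{t:|\tilde L(t)-h|<6\}$. These events are independent for different $j$, and each has probability $\E|A|$, where $|A|$ is the length of $A$.

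Write $k=k_j$. Give the neighbours outside $T$ the marks $\xi=1$ for leaves, $\xi=0$ for twigs and $\xi=-1$ otherwise. An update changes $\tilde L$ by an amount not exceeding $-2\xi$. The marks add up to at least $\delta k-4\ge\delta k/2$. Two times $t<t'$ can both lie in $A$ only if the marks updated in $(t,t']$ add up to less than 6.

Call $t$ typical if at most $2k(1-t)$ marked neighbours are still waiting and their marks add up to at least $\delta k(1-t)/4$. By Chernoff's bound, $t$ is atypical with probability at most $Ce^{-ck(1-t)}$. Given the past at a typical $t\in A$, each waiting neighbour is updated by the time $t'$ independently with probability $(t'-t)/(1-t)$. So $t'\in A$ has conditional probability at most $Ce^{-ck(t'-t)}$. Therefore
\begin{align*}
(\E|A|)^2&\le2\,\E\int_A|A\cap(t,1]|\,dt\\
&\le\frac Ck\,\E|A|+C\int_0^1(1-t)e^{-ck(1-t)}dt\le\frac Ck\,\E|A|+\frac C{k^2},
\end{align*}
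and $\E|A|\le C/k$.
\end{proof}

Lemmas \ref{dev}--\ref{rand} give (\ref{prod}) in all cases of Theorem 1(b), with $q_j=C/(1+w_j)$ for $j\le\zeta N$ and $q_j=1$ otherwise. The probability that some early node is soft is $O(N^{0.01-0.47})$. Nodes $j>\zeta N$ have bounded $u_j$, and hence weights with exponential tails. By (\ref{dens}) we obtain the following bounds.
\begin{itemize}
\item For $m\le2$, $\Phi_{a,b}\le C$.
\item For $m=1$, the weights above $x$ contribute at most $C/x^2$.
\item For $m=3$ and $m=4$, the weights up to $x$ contribute at most $C\log x$ and $Cx$, respectively.
\end{itemize}

These factors need not be small, but the forest supplies a factorial. Every node has at most one parent, so $T$ splits into a bounded number of chains along which the labels are monotone. The $\ell$ inner nodes of a chain contribute $\Phi_{1,1}^\ell/\ell!$ instead of $\Phi_{1,1}^\ell$. All sums over chain lengths therefore converge, even with the factor $n^3$. In particular, the expected number of soft paths of $\ell$ nodes, summed over $v$, is at most
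\begin{equation}\label{fact}
C_\eta NC^\ell/\ell!\,.
\end{equation}
So long soft paths are again absent whp.

Now divide the roots with $s\ge x$ into three classes.
\begin{enumerate}
\item Roots with $y_v>x$. Their expected number is at most $CN/x^2$.
\item Roots from which a soft path leads to a node of weight above $x$. The last node gives a factor $C/x^2$, so by (\ref{root}) their expected number is at most $C_\eta N/x^2$.
\item The remaining roots. A tree with $\rho=1$ has at most one node of degree four or two of degree three. A tree with $\rho=2$ has at most one of degree three, and a tree with $\rho=3$ has none. By (\ref{root}), the expected sum of $Y_v^3$ over these roots is at most $C_\eta N(x+\log^2x)$. Their expected number is thus at most $C_\eta N/x^2$.
\end{enumerate}
There are only $O(K_0)$ steps with $|h|<K_0$. The bound on $s_{max}$ follows as before, and Theorem 1 is proved. \qed

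\paragraph{The range.}
We now turn to the distance reached by the damage.

\begin{theorem}[range]
In (a) and (b) all field steps are recorded.
\begin{itemize}
\item[(a)] In the scale-free network,
\[
Z_{max}=(1+o(1))\frac{\log N}{\log\log N}\quad\text{whp}.
\]
This holds for any order if $M\ge2$, and for the orders A, B and C if $M=1$.
\item[(b)] In the exponential network with $M\ge2$ and any order, whp $c\log N\le Z_{max}\le C\log N$. Also, whp $\NN(x)\ge Ne^{-Cx}$ for any given $2\le x\le c\log N$.
\item[(c)] In the cases of Theorem 1, the mean range of the avalanches with $s\ge x$ is at most $C_\eta\log x$, with probability at least $1-\eta$ for large $N$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Upper bounds.} For $M\ge2$ the scale-free network is whp connected, with diameter $(1+o(1))\log N/\log\log N$ \cite{br}. In the exponential network the first links of the nodes form a random recursive tree, whose height is whp $(e+o(1))\log N$ \cite{pit}.

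For scale-free trees the diameter is of order $\log N$, so we count soft paths instead. The factorial in (\ref{fact}) also improves (\ref{high}). Hence (\ref{fact}) holds after summation over all $|h|\le N^{0.45}$.

At a field $K>N^{0.45}$, soft nodes have $j\le R$ and degree $(1+o(1))K$. By Lemma \ref{dev} they satisfy $c_\eta K\le G_ju_j\le C_\eta K$, whp for all such $K$ together. For any $M$ and all $j<j'$,
\begin{equation}\label{edge}
\Pr(j\text{ is a parent of }j'\mid r)\le C_\eta G_j/\sqrt{jj'} .
\end{equation}
For a fixed value of $G_j$, the condition on $G_ju_j$ confines $j$ to an interval on which $\sum1/j\le C_\eta$. So each inner node of a path contributes at most $C_\eta$, and the two ends together at most $C_\eta R$. Summing over $K$, we expect at most $NC_\eta^\ell/\ell!$ soft paths of $\ell$ nodes. This bound and (\ref{fact}) tend to zero for $\ell=(1+\tau)\log N/\log\log N$, for any fixed $\tau>0$.

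\emph{A chain which transmits damage.} Put $H=M+2$. Take a path $d_0,e_1,d_1,\dots,e_\ell,d_\ell$, and attach a node $g_i$ to each $d_i$. Give the $d_i$ degree $H+3$, and the $e_i$ and $g_i$ degree $H+2$. All their other parents and children are padding nodes. These have degree below $H$, so they stay up at all thresholds $h+\frac12\ge H$.

At the threshold $H+3$ all $d_i$ go down. Then $L(e_i)=H-2$ and $L(g_i)=H$, so nothing changes until the threshold is $H$. At that step the $g_i$ go down. The $d_i$ keep $L=H+1$ and stay down, and the $e_i$ stay up.

Now block $d_0$ up during this step. In the final state every $g_i$ is down, since $L(g_i)\ge H$. If $d_{i-1}$ is up, then $L(e_i)\ge H$ and $e_i$ is down. Then $L(d_i)\le H-1$ and $d_i$ is up. The whole path is damaged, for any order of updates.

\emph{Lower bound for $M=1$.} Let each node of the path be the child of the preceding one, and let $g_i$ be a child of $d_i$. Use $2\ell+1$ intervals of length $cN/\ell$ for the path, and three intervals of length $cN$ for the other nodes. Lemma \ref{plant} gives at least $Nc^\ell\ell^{-2\ell}$ copies. This is a positive power of $N$ for $2\ell\sim(1-\tau)\log N/\log\log N$. In a forest the distance from $d_0$ to $d_\ell$ is $2\ell$.

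\emph{Lower bound for $M\ge2$.} Let $e_i$ be a child of both $d_{i-1}$ and $d_i$. Four intervals now suffice: for the padding parents, for the $d_i$, for the $e_i$ and $g_i$, and for the padding children. Lemma \ref{plant} gives at least $Nc^\ell$ copies. Taking $\ell=\lceil x\rceil$ proves the bound on $\NN(x)$ in (b).

We must still exclude shortcuts. If the distance from $d_0$ to $d_\ell$ is below $2\ell$, the copy meets a cycle of length at most $4\ell$ with fewer than $2\ell$ old nodes. One such cycle meets at most $4\ell$ copies.

In the scale-free case use (\ref{edge}) and average over the $G_j$. Summation over a node of the cycle gives $C_\eta$ if it is young and $C_\eta\log N$ if it is old. The expected number of these cycles is at most $C_\eta^\ell(\log N)^{2\ell}$. For $2\ell\sim(1-\tau)\log N/\log\log N$ this is $N^{1-\tau+o(1)}$, while there are $N^{1-o(1)}$ copies. So whp some copy has no shortcut.

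In the exponential case $j$ and $j'$ are linked with probability at most $2M/\max(j,j')$, and
\[
\sum_{j'}\frac{1}{\sqrt{j'}\,\max(j,j')}\le\frac4{\sqrt j}.
\]
Iterating, we expect at most $\sqrt2\,(8M)^{m-1}$ paths of $m-1$ links from a given young node. The closing link has probability at most $4M/N$. So the expected number of cycles of length $m$ through young nodes is at most $C^m$. For $\ell$ a small multiple of $\log N$, whp there are at most $N^{1/4}$ relevant cycles and at least $N^{3/4}$ copies. This proves (a) and (b).

\emph{Mean range.} By (\ref{high}) and (\ref{fact}), the expected number of recorded avalanches with $Z\ge\ell$ and $|h|\le N^{0.45}$ is at most $C_\eta N2^{-\ell}$. So the sum of $(Z-2\log_2x)_+$ over these fields has expectation at most $C_\eta N/x^2$. The higher fields add at most $N^{0.73}\log N$, and only if $x\le R+1$. Division by $\NN(x)\asymp N/x^2$ gives (c).
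\end{proof}

\section{Discussion}

Relation (\ref{main}) is the cumulative form of $N_L(s)\propto s^{-3}$. Where it applies, it proves the connection between the spectrum and the degree distribution proposed in \cite{tk}, and it shows that the two exponents are equal. For trees the fitted value $2.71$ is therefore not asymptotic. The cutoff exponent is $1/2$, like the fitted $\alpha$ for large $M$. It is also $1/2$ for trees, where the data collapse of \cite{tk} gave $\alpha=0$.

The range follows no power law, and the common scaling seen for $N\le300$ does not persist. For $M\ge2$ the longest avalanches in exponential networks exceed those in scale-free networks by a factor of order $\log\log N$. In the scale-free family the law is the same for all $M$, but for two different reasons. For $M\ge2$ the range reaches the diameter. In trees it falls short of the diameter, because a long damaged chain must consist of at most two pieces ordered by age.

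Three questions are not settled here. First, for $M\ge2$ we have no upper bound on the spectrum at the steps $|h|<K_0$, and our $K_0$ is large. Over the whole sweep we obtain only $\gamma\le3$, so these steps could still produce the heavier tails seen in \cite{tk}. Second, for exponential networks with $M\ge2$ we show that the spectrum decays no faster than exponentially, but we have no matching upper bound. Exponential trees are not treated. Third, for scale-free trees with order D, the step $h=-3/2$, at which the hubs turn back up, is not covered.

\end{document}
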